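\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Non-perturbative Bound on Strong CP Violation\\
from Dynamical Rearrangement of Theta Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We examine the theta dependence of the $SU(3)_c\times U(1)_C$ theory on $S^1/Z_2$ with a mixed Chern-Simons term, without expanding in any coupling.
In a gauge invariant lattice regularization, the theta parameter can be traded exactly for a twist in the boundary condition of a charged bulk scalar.
Using this rearrangement, we prove that the expectation value of the topological charge density is bounded in terms of the Hosotani potential of the \emph{free} scalar.
In flat space it is therefore exponentially small when the bare bulk mass is large compared with the inverse radius.
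Although the path integral has a complex weight, the bound holds for all gauge couplings, warp factors and repulsive self-interactions.
Its coefficient is optimal at Chern-Simons level one.
\end{abstract}

\newpage

\section{Introduction}

When a gauge theory has a compact extra dimension, its physical content is fixed jointly by the boundary conditions (BCs) and by the Wilson line phases.
A large gauge transformation changes both, and the change of the BCs is compensated by a shift of the vacuum.
This is the dynamical rearrangement that underlies the Hosotani mechanism~\cite{Hosotani,HHHK}.
Haba, Kawamura and Oda extended it to the QCD theta parameter~\cite{HKO}.\footnote{See Ref.~\cite{KM} for an application to a supersymmetric model.}
They considered the $SU(3)_c\times U(1)_C$ theory on $S^1/Z_2$ with a mixed Chern-Simons term, and moved a brane theta term into the BC of a $U(1)_C$ charged scalar.
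They checked the equivalence by minimizing the one-loop potential of a free massless scalar.

The same setup is the simplest model of an extra-dimensional axion, due to Choi~\cite{Choi} (see also Ref.~\cite{GW}).
The $U(1)_C$ Wilson line solves the strong CP problem if the potential induced by charged bulk fields is small enough.
This requirement has been studied in detail.
Reece~\cite{Reece} and Craig and Kongsore~\cite{CK} classified the sources of the potential and discussed its exponential suppression for heavy charged particles.
Choi, Lee and Shin~\cite{CLS} computed the tree-level and one-loop potentials on the warped orbifold, including brane operators.
Hor, Nakai, Suzuki and Xu~\cite{HNSX} obtained the suppression in a deconstructed model.

These potentials are semiclassical or of one-loop order, and the strong CP phase is estimated by adding them to the QCD potential.
The corrections are hard to control.
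The five-dimensional theory is non-renormalizable, Wilson line potentials can depend on counterterms at higher orders~\cite{HSY}, and the gluons become strongly coupled in the infrared.
The usual diamagnetic~\cite{Simon,BFSeiler} and Vafa-Witten~\cite{VW} inequalities do not settle the question, since one needs a positive measure to average them over the gauge fields.
Here the Chern-Simons term makes the Euclidean weight complex even at $\theta=0$.

In this paper, we turn the dynamical rearrangement into an inequality for the fully interacting theory.
Let $k$ be the Chern-Simons level, $q$ the charge of the scalar and $\beta$ its twist parameter.
Write the one-loop potential of the free scalar as $-\sum_{n\ge1}v_n\cos2\pi n\beta$.
We will prove, on a lattice of arbitrary spacing and volume, that the exact vacuum energy density $E$ obeys
\begin{align}
	\left|\frac{\partial E}{\partial\theta}\right|\le\frac{2|q|}{|k|}\sum_{n=1}^\infty n\,v_n .
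	\label{intro}
\end{align}
The left-hand side is the CP-odd gluon condensate, with all gluon, quark, $U(1)_C$ and scalar fluctuations included.
The right-hand side contains no gauge coupling, self-coupling or quark mass.
The idea is that, after the rearrangement, $\theta$ is felt only by scalar world lines that wind around the extra dimension.
We show that the interactions cannot enhance any of these world lines, despite the complex weight.
To our knowledge, this is the first non-perturbative bound on the strong CP violation of an extra-dimensional axion model with charged matter.

Our tools come from constructive field theory.
They are reflection positivity~\cite{OS}, the iterated Schwarz inequality used in chessboard estimates~\cite{FILS} and in Lieb's flux phase theorem~\cite{Lieb}, and the random walk representation of Brydges, Fr\"ohlich and Spencer~\cite{BFSpencer}.
The instanton current is a variant of L\"uscher's geometrical construction~\cite{LuscherQ}.

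The plan of the paper is the following.
Section 2 derives a bound on Wilson lines for a general reflection positive system.
In Sec.~3, we put the five-dimensional model on a lattice and verify its reflection positivity.
In Sec.~4, we establish the exact rearrangement, prove Eq.~\eqref{intro} and show its optimality.
Conclusions are given in Sec.~5.

\section{Physical system with complex weight}

We first explain, in a general framework, how reflection positivity can replace the positivity of the measure.

\subsection{Reflection positivity}

We use the lattice of points $z=(x,y)$ with $x\in\mathbb{Z}_N^4$ and $y=0,1,\dots,L$, where $N\ge4$ is even and $L\ge2$.
The lattice spacing $a$ is set to one unless it is displayed, and $\pi R=La$.
The fields, collectively called $\varphi$, live on sites and links.
They are integrated with a reflection invariant product measure and an absolutely integrable complex weight $w$:
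\begin{align}
	Z[f]=\int d\varphi\,w(\varphi)f(\varphi),\qquad Z=Z[1],\qquad \langle f\rangle=Z[f]/Z .
\end{align}

Choose $\mu\in\{1,2,3,4\}$ and $t\in\mathbb{Z}_N$, and let $r$ be the reflection $x^\mu\to2t-x^\mu$.
It fixes the two slices $x^\mu=t$ and $x^\mu=t+N/2$, which together we call the plane.
The fields split into $\varphi_0$ on the plane and $\varphi_\pm$ on its two sides.
We define $(\Theta f)(\varphi)=f(r\varphi)^*$.
The weight is called reflection positive if, for every $\mu$ and $t$, it is a finite sum of the form
\begin{align}
	w=\sum_i W_i\,\Theta W_i,\qquad W_i=W_i(\varphi_0,\varphi_+).
	\label{RP}
\end{align}
A non-negative function of $\varphi_0$ has this form, and so does a product of two functions of this form.

\subsection{Bound on Wilson lines}

Let $e$ run over the sites, links and plaquettes, and let $f_e$ be a function of the fields on $e$ with $|f_e|\le1$.
We shall show that Eq.~\eqref{RP} implies
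\begin{align}
	\Bigl|Z\Bigl[\prod_e f_e\Bigr]\Bigr|\le Z .
	\label{product}
\end{align}

For a given plane, write the product as $f=f_0f_+f_-$, according to whether $e$ is contained in the plane or lies on one of its sides.
With $\psi_i[g](\varphi_0)=\int d\varphi_+W_i\,g$, we have
\begin{align}
	Z[f]=\int d\varphi_0\,f_0\sum_i\psi_i[f_+]\,\psi_i[\Theta f_-]^* .
	\label{Gram}
\end{align}
The Schwarz inequality and $|f_0|\le1$ give
\begin{align}
	|Z[f]|^2\le Z[f_+\Theta f_+]\;Z[f_-\Theta f_-],
	\label{Schwarz}
\end{align}
where both factors on the right are non-negative.
Note that $f_0$ has disappeared.

The given functions $f_e$ have finitely many images under repeated reflections $\Theta$.
Consider all products of these images with at most one factor for each $e$, including the empty product $1$.
Let $Z_{\max}$ be the maximum of $|Z[f]|$ over this finite set.
We may assume $Z_{\max}>0$.
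Among the products that attain it, choose $f$ with the smallest number $n$ of factors, and suppose that $n>0$.
A site, link or plaquette extends in at most two of the four directions $x^\mu$, so we can choose a plane that contains one of the factors.
By Eq.~\eqref{Schwarz}, both $f_+\Theta f_+$ and $f_-\Theta f_-$ also attain $Z_{\max}$.
Together they have at most $2(n-1)$ factors, so one of them has fewer than $n$.
This is a contradiction.
Hence $n=0$ and $Z_{\max}=Z$, which proves Eq.~\eqref{product}.

If $Z$ vanished, Eq.~\eqref{product} would make $w$ orthogonal to all bounded product functions, and $w$ would vanish almost everywhere.
Thus $Z>0$ for any non-trivial weight, and
\begin{align}
	\Bigl|\Bigl\langle\prod_e f_e\Bigr\rangle\Bigr|\le1 .
	\label{unit}
\end{align}
In particular, an Abelian Wilson line of any shape, dressed with site functions bounded by one, has an expectation value of modulus at most one.

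\section{5D lattice gauge theory with mixed Chern-Simons term}

We need a lattice Chern-Simons term that is exactly gauge invariant and compatible with Eq.~\eqref{RP}.
It is built from a conserved instanton current.

\subsection{Instanton current}

Let $U$ be the $SU(3)_c$ link field.
As in Ref.~\cite{LuscherQ}, we admit only fields with small plaquettes,
\begin{align}
	\|1-U_p\|<1/50 .
	\label{adm}
\end{align}
For two vertices $v,v'\in\{0,1\}^5$ of a unit cell, let $P_{vv'}$ be the average of the parallel transporters along all shortest paths between them.
For a point $\xi\in[0,1]^5$ of the cell, we define a Hermitian matrix with $3\times3$ blocks,
\begin{align}
	B_{vv'}(\xi)=h_v(\xi)\,P_{vv'}\,h_{v'}(\xi),\qquad
	h_v(\xi)=\prod_{v^M=0}\cos\frac{\pi\xi^M}{2}\prod_{v^M=1}\sin\frac{\pi\xi^M}{2}.
\end{align}
On a face of the cell, $B$ involves only the vertices and links of that face.
It is therefore a continuous, piecewise smooth function on the whole space, with values in matrices indexed by all the sites.

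In the complete axial gauge of a cell, each link is a product of at most four conjugated plaquettes.
A shortest path has at most five links, so $\|P_{vv'}-1\|<2/5$.
Since $\sum_vh_v^2=1$, the matrix $B$ differs in norm by less than $2/5$ from the rank three projector $h_vh_{v'}\mathbf{1}_3$.
Its spectral projector $\Pi(\xi)$ onto the eigenvalues above $1/2$ thus has rank three and is smooth in each cell.\footnote{Projectors of this kind are familiar from the theory of almost flat bundles~\cite{CGM}.}
For an oriented four-dimensional face $\mathsf f$, we set
\begin{align}
	\nu(\mathsf f)=-\frac1{8\pi^2}\int_{\mathsf f}\tr\left[\Pi\,(d\Pi)^4\right],
	\label{nu}
\end{align}
and $\nu(\mathsf f)=0$ if a plaquette of $\mathsf f$ violates Eq.~\eqref{adm}.
This is a bounded, real, gauge invariant function of the links of $\mathsf f$.
It is covariant under the lattice symmetries and odd under a change of orientation.

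For a cell $c$, let $\nu^\pm_M(c)$ be the values on the upper and lower faces normal to the direction $M$.
We orient both faces so that the direction $M$, followed by the face, has the orientation of $(y,x^1,\dots,x^4)$.
The integrand of Eq.~\eqref{nu} is the second Chern character form of $\Pi$, which is closed.
Stokes' theorem gives
\begin{align}
	\sum_M\left[\nu_M^+(c)-\nu_M^-(c)\right]=0 .
	\label{cons}
\end{align}
Consequently, the sum $Q$ of $\nu$ over a slice of constant $y$ is independent of $y$.
It equals $\int(c_1^2/2-c_2)$ for the bundle defined by $\Pi$.
This is an integer, because the intersection form of $T^4$ is even.

Let us check the classical limit.
For a smooth field in the radial gauge, $P_{vv'}=1+\frac i2a^2F_{\mu\nu}v^\mu v'^\nu+O(a^3)$.
First order perturbation theory shows that the range of $\Pi$ has the frame $\psi_v=h_v(1+\frac i2a^2F_{\mu\nu}v^\mu u^\nu)+O(a^3)$, where $u^\nu=\sin^2(\pi\xi^\nu/2)$.
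Its connection is $\psi^\dagger d\psi=\frac i2a^2F_{\mu\nu}u^\mu du^\nu+O(a^3)$.
As $u$ only reparametrizes the face, we obtain
\begin{align}
	\nu(\mathsf f)=\frac{a^4}{32\pi^2}\varepsilon^{\mu\nu\rho\sigma}\tr\left(F_{\mu\nu}F_{\rho\sigma}\right)+O(a^5).
	\label{classical}
\end{align}

\subsection{Mixed Chern-Simons term}

The $U(1)_C$ field is a real variable $C$ on oriented links.
Since $C_\mu$ is $Z_2$ odd, $C$ vanishes on the links within the branes $y=0$ and $y=L$.
Let $\overline C_M(c)$ be the average of $C$ over the sixteen links of the cell $c$ in the direction $M$.
The lattice version of $\frac1{8\pi^2}\int C\wedge\tr(F\wedge F)$ is\footnote{A similar symmetrization is used for Abelian theta terms in Ref.~\cite{SG}.}
\begin{align}
	I=\sum_c\sum_M\overline C_M(c)\,\frac{\nu_M^+(c)+\nu_M^-(c)}2 .
\end{align}
Under $C\to C-d\Lambda$, the average $\overline C_M$ decreases by $\Lambda_M^+-\Lambda_M^-$, where $\Lambda_M^\pm$ are the averages of $\Lambda$ over the two faces.
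Their mean is the cell average $\Lambda_c$, which does not depend on $M$.
We use the identity
\begin{align}
	(\Lambda_M^+-\Lambda_M^-)\frac{\nu_M^++\nu_M^-}2
	=\Lambda_M^+\nu_M^+-\Lambda_M^-\nu_M^--\Lambda_c(\nu_M^+-\nu_M^-).
\end{align}
The last term drops out by Eq.~\eqref{cons}, and the others cancel between adjacent cells.
For $\Lambda$ taking constant values $\Lambda_0$ and $\Lambda_L$ on the branes, we are left with
\begin{align}
	I\to I-(\Lambda_L-\Lambda_0)\,Q .
	\label{varI}
\end{align}

The transformations with $\Lambda_0=\Lambda_L=0$ are thus exact symmetries.
We use them to set $C_5=0$ except on the links from $y=L-1$ to $y=L$.
There $C_5$ equals the Wilson line phase $\alpha(x)=\sum_yC_5(x,y)$.

\subsection{$U(1)_C$ model}

We introduce a color singlet scalar $\Phi$ of integer charge $q\neq0$.
It obeys the conjugate BC of Ref.~\cite{HKO},
\begin{align}
	\Phi(x,-y)=\Phi^*(x,y),\qquad\Phi(x,y+2L)=e^{2\pi i\beta}\Phi(x,y),
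\end{align}
which makes $\Phi(x,0)$ and $e^{-i\pi\beta}\Phi(x,L)$ real.
We absorb the latter phase, so that $\Phi$ is real on both branes.
We then extend it to the upstairs lattice $\mathbb{Z}_N^4\times\mathbb{Z}_{2L}$ by $\Phi_{\bar z}=\Phi_z^*$, where $\bar z=(x,-y)$.
For a downstairs link from $z$ to $u$ we put $\U_{zu}=e^{iqC_{zu}}$, with an extra factor $e^{i\pi\beta}$ when $z=(x,L-1)$ and $u=(x,L)$.
The remaining link factors follow from $\U_{uz}=\U_{\bar z\bar u}=\U_{zu}^*$.
The action is
\begin{align}
	S_\Phi=\frac12\sum_z\left[M_z|\Phi_z|^2+V_z(|\Phi_z|^2)\right]-X,\qquad
	X=\frac12\sum_{z,u}J_{zu}\Phi_z^*\,\U_{zu}\Phi_u,
	\label{SPhi}
\end{align}
where the sums run over the upstairs lattice.
We make three assumptions.
\begin{itemize}
\item $M_z>0$, and $J_{zu}=J_{uz}$ is positive for nearest neighbors and zero otherwise. The quantities $M$, $J$ and $V$ are even in $y$ and invariant under the translations and reflections of $x$.
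\item The matrix $M-J$ is positive definite, that is, the free scalar has no tachyon or zero mode.
\item The self-interaction $V_z(s)$ is continuous and non-decreasing, with $V_z(0)=0$.
\end{itemize}
Flat space with a bare mass $m>0$ corresponds to $J=1$ and $M=10+m^2$.
The $y$ dependence allows for any warp factor and for brane mass and kinetic terms.

Any number of $U(1)_C$ neutral quark flavors live at $y=0$.
They are Wilson fermions with Wilson parameter one, hopping parameters $0<\kappa<1/6$ and antiperiodic BCs in all four directions.
The total weight vanishes unless Eq.~\eqref{adm} holds, and is otherwise
\begin{align}
	w&=e^{-S_g-S_\Phi+i\theta Q+ikI}\prod_{\text{flavors}}\det D, \label{weight}\\
	S_g&=\sum_p\left[\frac{1}{g_{3,p}^2}\,\mathrm{Re}\tr(1-U_p)+\frac{1}{2g_{C,p}^2}(dC)_p^2\right].
\end{align}
Here $k\neq0$ is an integer.
The positive couplings $g_{3,p}$ and $g_{C,p}$ may depend on $y$ and on whether $p$ is parallel to the branes.
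Since $Q$ is independent of $y$, theta terms on the two branes enter only through their sum $\theta$.
They involve the full gluon field, including its Kaluza-Klein modes.

The weight is invariant under the constant shift $\alpha\to\alpha+2\pi$.
We identify the configurations related in this way, and restrict $\alpha(x_0)$ to $[0,2\pi)$ at one point $x_0$.
The integral then converges absolutely.
Indeed, constant $\alpha$ is the only flat direction of $(dC)^2$, and $S_\Phi\ge\frac12|\Phi|^T(M-J)|\Phi|$.

\subsection{Reflection positivity of the model}

The terms of $S_g$ and $S_\Phi$ and the constraints~\eqref{adm} are real and reflection symmetric.
Each lies in the plane or is paired with its mirror image, so they have the form~\eqref{RP}.
No term of $Q$ or $I$ lies in the plane, and the reflection reverses their orientation.
If $\Omega_+$ is the part of $\theta Q+kI$ on the positive side, we therefore have $e^{i\theta Q+ikI}=e^{i\Omega_+}\Theta e^{i\Omega_+}$.

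For the quarks we use L\"uscher's transfer matrix~\cite{LuscherT}.
For $0<\kappa<1/6$, and with any direction $x^\mu$ as time, it expresses the determinant as a trace over a finite-dimensional Fock space,
\begin{align}
	\det D=\Tr\left(\mathcal T_0\mathcal R_0\,\mathcal T_1\mathcal R_1\cdots\mathcal T_{N-1}\mathcal R_{N-1}\right).
\end{align}
Here $\mathcal T_t$ is a positive operator depending only on the links within the slice $t$.
The unitary operator $\mathcal R_t$ is the gauge transformation given by the links from $t$ to $t+1$.
The reflection about $t=0$ sends $\mathcal T_t$ to $\mathcal T_{-t}$ and $\mathcal R_t$ to $\mathcal R_{-t-1}^\dagger$.
Hence
\begin{align}
	\det D=\sum_{i,j}Y_{ij}\,\Theta Y_{ij},\qquad
	Y=\mathcal T_0^{1/2}\mathcal R_0\mathcal T_1\cdots\mathcal R_{N/2-1}\mathcal T_{N/2}^{1/2},
\end{align}
and likewise for the other planes.
This establishes Eq.~\eqref{RP} for the weight~\eqref{weight}.

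For an integrand invariant under $\alpha\to\alpha+2\pi$, the choice of $x_0$ is immaterial.
We can thus put $x_0$ on the plane in Eq.~\eqref{Gram}, and Sec.~2 applies to all invariant functions $f_e$.
The invariant variables $\Phi$, $U$, $e^{iC}$ and $dC$ determine the configuration up to the identification, and $w\neq0$ near the trivial configuration.
It follows that $Z>0$ and that Eq.~\eqref{unit} holds for all values of the parameters.

\section{Dynamical rearrangement and theta dependence}

We now study the vacuum energy density $E=-N^{-4}\ln Z$.
Its slope
\begin{align}
	\frac{\partial E}{\partial\theta}=-\frac{i\langle Q\rangle}{N^4}
\end{align}
is the expectation value of the topological charge density, which is odd under CP.

\subsection{Large transformation}

Shift the integration variable as $\alpha(x)\to\alpha(x)+\lambda$ with a real constant $\lambda$.
This leaves $S_g$ unchanged and adds $\lambda Q$ to $I$ by Eq.~\eqref{varI}.
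The scalar action contains $\alpha$ and $\beta$ only in the combination $q\alpha+\pi\beta$.
Therefore
\begin{align}
	Z(\theta,\beta)=Z\left(\theta+k\lambda,\ \beta+\frac{q\lambda}\pi\right),
	\label{rearr}
\end{align}
and the same relation holds with any insertion that is invariant under the shift.
The choice $\lambda=-\theta/k$ removes the theta term in favor of the twist $\beta-q\theta/(\pi k)$.
This is the rearrangement of Ref.~\cite{HKO}, which is now an exact identity of the regularized theory.
Its infinitesimal form is
\begin{align}
	\frac{\partial E}{\partial\theta}=\frac{q}{\pi k}\,\frac1{N^4}\frac{\partial\ln Z}{\partial\beta}.
	\label{Ward}
\end{align}
It remains to bound the response to the BC.

\subsection{Before turning on interactions}

Set $V=0$ and $C=0$, and let $H(\beta)$ be the matrix $M-J\U$.
The Hosotani potential is $V_0(\beta)=\frac1{2N^4}\ln\det H(\beta)$.
A constant Wilson line phase replaces $\beta$ by $\beta+q\alpha/\pi$.

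Let $\ell=(z_0,z_1,\dots,z_{|\ell|}=z_0)$ be a closed walk on the upstairs lattice with a marked starting point.
Let $n(\ell)$ be its winding number in the $y$ direction, and define
\begin{align}
	\rho(\ell)=\prod_{i=1}^{|\ell|}\frac{J_{z_{i-1}z_i}}{M_{z_i}}>0,\qquad
	\U_\ell=\prod_{i=1}^{|\ell|}\U_{z_{i-1}z_i}.
\end{align}
The matrix $M^{-1}J$ has non-negative entries and $M-J$ is positive definite.
By the Perron-Frobenius theorem, the spectral radius of $M^{-1}J$ is less than one, so sums over walks converge.
At $C=0$ we have $\U_\ell=e^{2\pi in(\ell)\beta}$, and the expansion of the logarithm gives
\begin{align}
	V_0(\beta)=\text{const}-\sum_{n=1}^\infty v_n\cos2\pi n\beta,\qquad
	v_n=\frac1{N^4}\sum_{\ell:\,n(\ell)=n}\frac{\rho(\ell)}{|\ell|}.
	\label{vn}
\end{align}

The coefficients can be found in closed form.
At fixed four-momentum $p$, the matrix $H$ is a cyclic tridiagonal matrix of size $2L$.
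Only the two permutations that go around the circle make its determinant depend on $\beta$.
Thus
\begin{align}
	\det H(p,\beta)=\left[2\cosh\sigma(p)-2\cos2\pi\beta\right]\prod_{y\in\mathbb{Z}_{2L}}J_{y,y+1},
\end{align}
which defines $\sigma(p)$.
It is positive because $\det H(p,0)>0$.
Taking the logarithm, we find
\begin{align}
	v_n=\frac1{nN^4}\sum_pe^{-n\sigma(p)}.
	\label{closed}
\end{align}

\subsection{After turning on interactions}

We return to the full weight~\eqref{weight}.
Let $\epsilon_{zu}=+1$ for a step from $y=L-1$ to $L$ or from $L$ to $L+1$, $\epsilon_{zu}=-1$ for the reverse steps, and $\epsilon_{zu}=0$ otherwise.
Then
\begin{align}
	\frac{\partial\ln Z}{\partial\beta}=\frac{i\pi}2\sum_{z,u}\epsilon_{zu}J_{zu}\left\langle\Phi_z^*\,\U_{zu}\Phi_u\right\rangle .
	\label{current}
\end{align}
We expand the correlator in walks by integrating by parts, following the method of Ref.~\cite{BFSpencer}.
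This step does not require a positive weight.

Put $\eta_z=1$ in the bulk and $\eta_z=1/2$ on the branes.
A downstairs site contributes to $w$ the factor $g_z(s)=e^{-\eta_z[M_zs+V_z(s)]}$, where $s=|\Phi_z|^2$.
We define an operator on functions of $s$ by
\begin{align}
	(T_zf)(s)=\frac{\eta_zM_z}{g_z(s)}\int_s^\infty g_z(s')f(s')\,ds' ,
\end{align}
and set $T_{\bar z}=T_z$.
As $V_z$ is non-decreasing, $g_z(s')\le g_z(s)e^{-\eta_zM_z(s'-s)}$ for $s'\ge s$.
Hence $0\le f\le1$ implies $0\le T_zf\le1$.

Let $\partial_u$ denote $\partial/\partial\Phi_u^*$ in the bulk and the real derivative $\partial/\partial\Phi_u$ on the branes.
In both cases, for upstairs sites $u$ and $z$,
\begin{align}
	\Phi_u\,g_uf=-\frac1{M_u}\partial_u\left(g_u\,T_uf\right),\qquad
	\partial_u\Phi_z^*=\delta_{uz},\qquad
	\partial_uX=\sum_{u'}J_{uu'}\U_{uu'}\Phi_{u'} .
\end{align}
Let $G$ be a product of link factors $\U$.
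Let $F$ be a product, over the downstairs sites, of continuous functions of $|\Phi|^2$ with values in $[0,1]$.
An integration by parts yields
\begin{align}
	\langle G\,\Phi_u\Phi_z^*F\rangle=\frac1{M_u}\Bigl[\delta_{uz}\langle G\,T_uF\rangle
	+\sum_{u'}J_{uu'}\langle G\,\U_{uu'}\Phi_{u'}\Phi_z^*\,T_uF\rangle\Bigr].
	\label{recursion}
\end{align}
The function $T_uF$ is of the same type as $F$, so we can iterate.
The remainder after $n$ steps is bounded by $\|(M^{-1}J)^n\|$ times a constant independent of $n$, because $\int|w|\,|\Phi_{u'}\Phi_z|$ is finite.
It therefore tends to zero, and
\begin{align}
	J_{zu}\left\langle\Phi_z^*\,\U_{zu}\Phi_u\right\rangle=\sum_{\ell:\,z_0=z,\,z_1=u}\rho(\ell)\,\langle\U_\ell F_\ell\rangle,\qquad
	F_\ell=\prod_{\text{downstairs }z'}\left(T_{z'}^{\,b_{z'}}1\right)(|\Phi_{z'}|^2).
	\label{walk}
\end{align}
Here $b_{z'}$ counts the points among $z_1,\dots,z_{|\ell|}$ that equal $z'$ or $\bar z'$.

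The function $\U_\ell F_\ell$ is a product of link and site functions of modulus at most one.
Eq.~\eqref{unit} thus gives
\begin{align}
	|\langle\U_\ell F_\ell\rangle|\le1
	\label{loopbound}
\end{align}
for every walk, however long or self-intersecting.
Moreover, $\rho(\ell)$, $\U_\ell$ and $F_\ell$ do not depend on which point of $\ell$ is marked.
When Eq.~\eqref{walk} is inserted into Eq.~\eqref{current}, we may therefore replace $\epsilon_{z_0z_1}$ by its average over all steps of $\ell$, which is $2n(\ell)/|\ell|$.
The walks with zero winding number cancel exactly.
With Eq.~\eqref{Ward}, we obtain the absolutely convergent representation
\begin{align}
	\frac{\partial E}{\partial\theta}=\frac{iq}{kN^4}\sum_\ell n(\ell)\,\frac{\rho(\ell)}{|\ell|}\,\langle\U_\ell F_\ell\rangle .
	\label{exact}
\end{align}
The winding numbers $n$ and $-n$ have the same total weight, since a walk can be reversed.
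Eqs.~\eqref{vn}, \eqref{closed} and \eqref{loopbound} now give our main result,
\begin{align}
	\frac{|\langle Q\rangle|}{N^4}=\left|\frac{\partial E}{\partial\theta}\right|
	\le\frac{2|q|}{|k|}\sum_{n=1}^\infty n\,v_n
	=\frac{2|q|}{|k|}\,\frac1{N^4}\sum_p\frac1{e^{\sigma(p)}-1}.
	\label{main}
\end{align}
It holds for all $\theta$, $\beta$, $N$, $L$, gauge couplings, quark masses and self-interactions allowed in Sec.~3.3.

\subsection{Size of strong CP violation}

In flat space the eigenvalues of $H$ are known, and
\begin{align}
	\sigma(p)=2L\,\omega(p),\qquad2\cosh\omega(p)=2+m^2+4\sum_\mu\sin^2\frac{p_\mu}2 .
\end{align}
Using $\omega(p)\ge\omega(0)$ and restoring the lattice spacing, we get
\begin{align}
	\left|\frac{\partial E}{\partial\theta}\right|\le\frac{2|q|}{|k|}\,\frac{a^{-4}}{e^{2\pi R\hat m}-1},\qquad
	\hat m=\frac2a\,\mathrm{arcsinh}\frac{ma}2 .
	\label{flat}
\end{align}
This is uniform in the volume.
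It is thus a Lipschitz bound on any infinite volume limit of $E$, and it also applies at cusps, where CP may be broken spontaneously.

The prefactor $a^{-4}$ comes only from the crude estimate of the momentum sum.
As $N\to\infty$ and then $a\to0$ at fixed $m$ and $R$, the right-hand side of Eq.~\eqref{main} has the finite limit
\begin{align}
	\frac{2|q|}{|k|}\sum_{n=1}^\infty\frac{n^2\tau^2+3n\tau+3}{64\pi^6R^4n^4}\,e^{-n\tau},\qquad\tau=2\pi Rm .
\end{align}
For $m\to0$ this corresponds to $v_n=3/(64\pi^6R^4n^5)$, in agreement with the potential of Ref.~\cite{HKO}.
For the Randall-Sundrum metric, the free potential is computed in the continuum in Ref.~\cite{CLS}.

To interpret the bound, we use the standard low-energy relation $\partial E/\partial\theta\simeq\chi\,\theta_\text{eff}$, with the topological susceptibility $\chi\simeq(75.5\,\text{MeV})^4$~\cite{GHVV}.\footnote{This matching to QCD is used only for the estimate in this paragraph. The proof of Eq.~\eqref{main} does not depend on it.}
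Take $|q|=|k|=1$ and any cutoff $a^{-1}\le10^{18}$ GeV.
Then $2\pi R\hat m\ge200$ makes the right-hand side of Eq.~\eqref{flat} smaller than $10^{-10}\chi$, whatever the couplings are.

\subsection{Optimality}

We show that the coefficient in Eq.~\eqref{main} cannot be lowered for $k=1$.
Take flat space, $V=0$, $\beta=0$, $q>0$, no quarks and uniform gauge couplings.
In the limit $g_C\to0$ at fixed $N$, the field $C$ is frozen to a constant $\alpha$.
Eq.~\eqref{Ward} becomes
\begin{align}
	\frac{\partial E}{\partial\theta}=-\frac q\pi\,
	\frac{\int_0^{2\pi}d\alpha\,Z_g(\theta+\alpha)\,e^{-N^4V_0(q\alpha/\pi)}\,V_0'(q\alpha/\pi)}
	{\int_0^{2\pi}d\alpha\,Z_g(\theta+\alpha)\,e^{-N^4V_0(q\alpha/\pi)}} ,
	\label{frozen}
\end{align}
where $Z_g(t)$ is the average of $e^{itQ}$ in the pure gluon theory, whose measure is positive.
Reflection positivity gives $Z_g(t)\ge0$.
Since $\nu$ is bounded, $Z_g(t)\ge1/2$ for $|t|\le\text{const}/N^4$.

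We next show that $Z_g$ is small away from $t=0$.
Divide the lattice into blocks $K\times[0,L]$, where $K$ is a four-dimensional cube whose side $b$ divides $N$.
Once the links on the walls $\partial K\times[0,L]$ are fixed, the blocks are independent and $Q$ is the sum of their charges at $y=0$.
The charges of two admissible fillings of the same wall differ by an integer, as one sees by gluing the two copies of $K$ into $S^4$.
For large $b$, the trivial wall has an admissible filling of charge zero and another of charge one.
The latter is the discretization of a smooth, $y$ independent field of unit instanton number that is flat near $\partial K$; its charge is fixed by Eq.~\eqref{classical} and integrality.

Call a block good if all plaquettes on its wall are within a small distance $\varepsilon$ of the identity.
The wall is simply connected, so its links are then close to the identity up to a gauge transformation.
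For small enough $\varepsilon$, chosen independently of $g_3$, neighborhoods of both fillings remain admissible.
Two charges differing by one therefore each have conditional probability at least $\delta$, for some $\delta>0$ independent of $N$.
A good block contributes to $Z_g(t)$ a factor of modulus at most $1-2\delta(1-|\cos(t/2)|)$.

If half of the blocks are not good, the action is at least $c_1N^4/g_3^2$.
On the other hand, restricting every link to lie within $g_3$ of the identity shows that the gluon partition function is at least $(c_2g_3^8)^{5(L+1)N^4}$.
Here $c_1,c_2>0$ do not depend on $N$ or $g_3$.
For a fixed small $g_3$, this event thus has probability exponentially small in $N^4$.
We conclude that for every $t_0>0$ there is a $c>0$ such that
\begin{align}
	Z_g(t)\le2e^{-cN^4}\qquad\text{for } t_0\le|t|\le\pi .
\end{align}

Now choose $m$ so large that $2\sum_nv_n<c$.
For large $N$, the integrals in Eq.~\eqref{frozen} concentrate on $|\theta+\alpha|<t_0$ modulo $2\pi$.
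By Eq.~\eqref{closed}, $\sum_{n\ge2}nv_n\le v_1/(e^{\sigma(0)}-1)$, and so
\begin{align}
	\frac{\partial E}{\partial\theta}=2q\,v_1\left[\sin2q\theta+O(t_0)+O(e^{-\sigma(0)})+o(1)\right],
\end{align}
where $o(1)$ vanishes as $N\to\infty$.
At $\theta=\pi/(4q)$, the ratio of the two sides of Eq.~\eqref{main} comes arbitrarily close to one.

\subsection{Other brane interactions and matter fields}

The proof also covers the linear and quadratic scalar brane operators considered in Refs.~\cite{CLS,HNSX}.

First, add real linear terms $\sum j_z\Phi_z$ on the branes to $X$, with $j_z$ independent of $x$.
They preserve Eqs.~\eqref{RP} and~\eqref{rearr}, and allow a walk in Eq.~\eqref{recursion} to stop at a source.
The remaining field $\Phi_z^*=\Phi_{\bar z}$ then generates a second walk to a source.
Its mirror image, reversed, joins the first one through the link $(z,u)$.
The result is an open walk $\omega$ between two brane sites, with weight $jj'\prod J/\prod M$ and with a marked step.
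Define $2n(\omega)$ as the sum of $\epsilon$ over its steps, so that $n(\omega)$ can be a half-integer.
Summing over the marked step produces the factor $2n(\omega)$, and Eq.~\eqref{loopbound} applies as before.
The same walks make up the free tree-level potential $-j^TH^{-1}j/(2N^4)$.
Hence the inequality $|\partial E/\partial\theta|\le2|q/k|\sum nv_n$ remains valid with $n=\frac12,1,\frac32,\dots$, if the $v_n$ include this potential evaluated with $|j_z|$.

Second, instead of the conjugate BC, let $\Phi$ be complex on the branes and add $\frac12(b_0\Phi^2+\text{c.c.})$ at $y=0$ and $\frac12(b_L\Phi^2+\text{c.c.})$ at $y=L$ to $X$.
The upstairs lattice now consists of two copies of the interval, joined at the ends by links with $J=|b_0|$ and $J=|b_L|$.
Rephasing $\Phi$ moves the relative phase of $b_0$ and $b_L$ into the twist $\beta$.
Provided that $M-J$ is still positive definite, the proof goes through with $\eta_z=1$ at all sites.

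Finally, for several charged scalars, each with an action of the form~\eqref{SPhi}, the right-hand side of Eq.~\eqref{Ward} becomes a sum over their twists.
The bounds~\eqref{main} simply add.

\section{Conclusions}

We have constructed a gauge invariant, reflection positive lattice version of the orbifold theory with a mixed Chern-Simons term, in which the dynamical rearrangement of the theta parameter is exact.
The rearrangement expresses the CP-odd gluon condensate as a sum over winding world lines of the charged scalar, and reflection positivity bounds each of them by its free weight.
The one-loop Hosotani potential thereby yields a rigorous upper bound on the condensate at all couplings, with a coefficient that is optimal for $k=1$.

The result has limitations.
It involves the bare scalar mass, and gives no information when a light scalar is obtained by tuning a tachyonic bare mass against radiative corrections.
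The charged fields are color singlet scalars; charged fermions and colored charged fields are not covered, because their world lines carry matrices to which Eq.~\eqref{unit} does not directly apply.
The regularization excludes $U(1)_C$ magnetic strings and instantons smaller than the lattice spacing, and the metric is a fixed background.
It would be interesting to extend the bound to charged fermions, for which the corresponding potential is known at one loop~\cite{CLS}.

\begin{thebibliography}{99}
\bibitem{Hosotani} Y.~Hosotani, Phys.\ Lett.\ B {\bf 126} (1983) 309; Ann.\ Phys.\ {\bf 190} (1989) 233.
\bibitem{HHHK} N.~Haba, M.~Harada, Y.~Hosotani and Y.~Kawamura, Nucl.\ Phys.\ B {\bf 657} (2003) 169.
\bibitem{HKO} N.~Haba, Y.~Kawamura and K.~Oda, Phys.\ Rev.\ D {\bf 78} (2008) 085021 [arXiv:0803.4380].
\bibitem{KM} Y.~Kawamura and T.~Miura, arXiv:1108.1004.
\bibitem{Choi} K.~Choi, Phys.\ Rev.\ Lett.\ {\bf 92} (2004) 101602.
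\bibitem{GW} B.~Grzadkowski and J.~Wudka, Phys.\ Rev.\ D {\bf 77} (2008) 096004.
\bibitem{Reece} M.~Reece, ``Extra-Dimensional Axion Expectations,'' arXiv:2406.08543.
\bibitem{CK} N.~Craig and M.~Kongsore, ``High-Quality Axions from Higher-Form Symmetries in Extra Dimensions,'' arXiv:2408.10295.
\bibitem{CLS} K.~Choi, C.~H.~Lee and C.~S.~Shin, ``Axion Quality in Warped Extra-Dimension,'' arXiv:2604.08700.
\bibitem{HNSX} S.~Hor, Y.~Nakai, M.~Suzuki and J.~Xu, ``Deconstructing the Extra-Dimensional Axion,'' arXiv:2606.02728.
\bibitem{HSY} J.~Hisano, Y.~Shoji and A.~Yamada, arXiv:1908.09158.
\bibitem{Simon} B.~Simon, Phys.\ Rev.\ Lett.\ {\bf 36} (1976) 1083.
\bibitem{BFSeiler} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, Ann.\ Phys.\ {\bf 121} (1979) 227.
\bibitem{VW} C.~Vafa and E.~Witten, Nucl.\ Phys.\ B {\bf 234} (1984) 173; Phys.\ Rev.\ Lett.\ {\bf 53} (1984) 535.
\bibitem{OS} K.~Osterwalder and E.~Seiler, Ann.\ Phys.\ {\bf 110} (1978) 440.
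\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Commun.\ Math.\ Phys.\ {\bf 62} (1978) 1.
\bibitem{Lieb} E.~H.~Lieb, Phys.\ Rev.\ Lett.\ {\bf 73} (1994) 2158.
\bibitem{BFSpencer} D.~Brydges, J.~Fr\"ohlich and T.~Spencer, Commun.\ Math.\ Phys.\ {\bf 83} (1982) 123.
\bibitem{LuscherQ} M.~L\"uscher, Commun.\ Math.\ Phys.\ {\bf 85} (1982) 39.
\bibitem{CGM} A.~Connes, M.~Gromov and H.~Moscovici, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I {\bf 310} (1990) 273.
\bibitem{SG} T.~Sulejmanpasic and C.~Gattringer, Nucl.\ Phys.\ B {\bf 943} (2019) 114616.
\bibitem{LuscherT} M.~L\"uscher, Commun.\ Math.\ Phys.\ {\bf 54} (1977) 283.
\bibitem{GHVV} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, JHEP {\bf 01} (2016) 034.
\end{thebibliography}

\end{document}
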